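\documentclass[10pt,a4paper]{article}

\usepackage[top=1in, bottom=1.25in, left=1.25in, right=1.25in]{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{crl}[thm]{Corollary}
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{xmp}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ntt}[thm]{Notations}
\newtheorem{cnt}[thm]{Construction}
\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
  {\renewcommand\theinnercustomthm{#1}\innercustomthm}
  {\endinnercustomthm}

\newcommand{\K}{\mathbb{K}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathcal{E}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\id}{id}

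\title{\bf On the theorem of Ado for $PreLie$ and $PostLie$ algebras in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The problem of Ado for $PreLie$ and $PostLie$-algebras asks whether a finite-dimensional algebra of one of these types can be embedded in a finite-dimensional dendriform, respectively tridendriform, algebra. V. Gubarev recently gave a negative answer in characteristic zero. We solve the problem over every field of characteristic $p>0$. For $PostLie$-algebras the embedding always exists. For $PreLie$-algebras it exists if and only if the algebra is $p$-restricted in the sense of A. Dzhumadil'daev. In both cases the target can be taken in one explicit sequence of matrix algebras, and it depends only on $p$ and on the dimension. We also prove that a $PreLie$-algebra of any dimension embeds in a dendriform algebra exactly when it is $p$-restricted.
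\end{abstract}

\section*{Introduction}
This paper deals with the analogue of the theorem of Ado and Iwasawa for $PreLie$-algebras and $PostLie$-algebras in positive characteristic.

The classical theorem says that a finite-dimensional Lie algebra embeds in a finite-dimensional associative algebra. It is due to Ado in characteristic zero and to Iwasawa \cite{Iwasawa} in characteristic $p$. The notions of $PreLie$-algebra \cite{Gerstenhaber} and of $PostLie$-algebra \cite{Vallette} are obtained by splitting a Lie bracket into several operations. Their associative counterparts are the dendriform algebras of J.-L. Loday \cite{Loday} and the tridendriform algebras of Loday and M. Ronco \cite{LodayRonco}, also called preassociative and postassociative algebras. Taking commutators turns a dendriform algebra into a $PreLie$-algebra, and a tridendriform algebra into a $PostLie$-algebra.

In characteristic zero, every $PreLie$-algebra embeds in a dendriform algebra and every $PostLie$-algebra embeds in a tridendriform algebra. This follows from the work of V. Gubarev \cite{GubarevPre,GubarevPost}, and from that of V. Dotsenko and P. Tamaroff \cite{DotsenkoTamaroff} and of Dotsenko \cite{Dotsenko}. The problem of Ado asks whether the target can be chosen finite-dimensional when the source is. Gubarev \cite{GubarevAdo} recently showed that in characteristic zero it cannot, for either type of algebra.

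In characteristic $p$ there is an obstruction of a different nature. Following A. Dzhumadil'daev \cite{Dzhumadildaev}, a $PreLie$-algebra $(L,\circ)$ is called $p$-restricted when its left multiplications $l_x=x\circ-$ satisfy
\[ l_x^{\,p}=l_{x^{[p]}},\qquad\text{where } x^{[p]}=l_x^{\,p-1}(x). \]
I. Dokas \cite{Dokas} proved that dendriform algebras are $p$-restricted. To our knowledge the converse was not known, even without any condition on dimensions. Neither was the answer to the problem of Ado for $PostLie$-algebras: the universal $p$-envelopes of Y. Li and K. Ou \cite{LiOu} are infinite-dimensional in general.

Our aim is to answer these questions. Let $\K$ be any field of characteristic $p>0$. The role of the matrix algebras is played by the algebras
\[ \M_n=\End_{\K}(\Mat_n(\K)), \]
of dimension $n^4$. For $T\in\M_n$, let $T_-$ be the left multiplication by the matrix $T(1)$, and let $T_+=T-T_-$. This decomposition makes $\M_n$ both a dendriform and a tridendriform algebra, with induced operations
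\[ T\circ T'=T_+T'+T'T_-,\qquad [T,T']=TT'-T'T,\qquad T\triangleright T'=-[T_-,T']. \]

We begin with $PostLie$-algebras, for which there is no obstruction.

\begin{customthm}{A}[Theorem \ref{thmPost}]
Every $PostLie$-algebra of finite dimension $m$ over $\K$ embeds in a finite-dimensional tridendriform algebra. One can take $\M_n$ with $n=p^{2m^2}$.
\end{customthm}

We deduce this from a statement on Lie algebras which are the direct sum of two subalgebras. We prove that such a decomposition extends to a finite-dimensional associative algebra (Theorem \ref{thmSplit}). The proof uses the central $p$-polynomials of N. Jacobson's proof of the theorem of Iwasawa \cite[Ch. VI]{Jacobson}.

A $PreLie$-algebra is a $PostLie$-algebra with zero bracket, but Theorem A does not place it in a dendriform algebra. We need a second construction. We let the restricted enveloping algebra $H$ of $L$ act on a space of linear maps $H\to N$, and we solve a triangular linear system in this space. The diagonal coefficients of the solution are the orders of the symmetry groups of the restricted monomials, and these are prime to $p$. We obtain:

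\begin{customthm}{B}[Theorem \ref{thmPre}]
A $PreLie$-algebra $L$ over $\K$ embeds in a dendriform algebra if and only if it is $p$-restricted. If $L$ is $p$-restricted of finite dimension $m$, then it embeds in $\M_n$ with $n=p^m$.
\end{customthm}

It follows that the $p$-restricted $PreLie$-algebras are exactly the $PreLie$-subalgebras of the $PreLie$-algebras with divided symmetries of A. Cesaro \cite{Cesaro}. We do not claim that our bounds on the dimension are optimal. We do show that the bound of Theorem B has to grow at least linearly with $p$, already for $m=2$.

\section*{Contents}
Section $1$ collects the definitions and the classical facts which we need. In section $2$ we study associative algebras split into two subalgebras, and we introduce the algebras $\M_n$.

Theorem A is proved in section $3$. Theorem B and its consequences are proved in section $4$. Section $5$ contains examples, among them the lower bound.

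\section{$PreLie$ and $PostLie$-algebras and their associative counterparts}
The material of this section is known. Throughout the paper $\K$ is a field of characteristic $p>0$; the values $p=2$ and $p=3$ are allowed. Lie brackets are alternating. Associative algebras, their subalgebras and their morphisms are not assumed unital unless we say so.

\subsection{$PreLie$-algebras and dendriform algebras}
\begin{dfn}
A $PreLie$-algebra is a vector space $L$ with a bilinear product $\circ$ such that the operators $l_x=x\circ-$ satisfy
\[ l_xl_y-l_yl_x=l_{x\circ y-y\circ x}. \]
The bracket $x\circ y-y\circ x$ makes $L$ a Lie algebra. We set $x^{[p]}=l_x^{\,p-1}(x)$, and we say that $L$ is $p$-restricted if $l_x^{\,p}=l_{x^{[p]}}$ for every $x\in L$.
\end{dfn}

The papers \cite{Dzhumadildaev} and \cite{Cesaro} work with the opposite product.

\begin{dfn}
A dendriform algebra is a vector space $D$ with bilinear products $\prec$ and $\succ$ such that
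\begin{equation}\label{eqDend}
(x\prec y)\prec z=x\prec(y\ast z),\quad (x\succ y)\prec z=x\succ(y\prec z),\quad (x\ast y)\succ z=x\succ(y\succ z),
\end{equation}
where $x\ast y=x\prec y+x\succ y$.
\end{dfn}

The product $\ast$ is associative. Set $\lambda_x(y)=x\succ y$ and $\rho_x(y)=y\prec x$. The axioms then read
\[ \rho_{x\ast y}=\rho_y\rho_x,\qquad \lambda_x\rho_y=\rho_y\lambda_x,\qquad \lambda_{x\ast y}=\lambda_x\lambda_y. \]
Hence $x\circ y=x\succ y-y\prec x$ is a $PreLie$-product, with $l_x=\lambda_x-\rho_x$. We always regard a dendriform algebra as a $PreLie$-algebra in this way.

Since $x^{\ast(k+1)}=x\succ x^{\ast k}+x\prec x^{\ast k}=\lambda_x(x^{\ast k})+\rho_x^k(x)$, an induction gives
\begin{equation}\label{eqPower}
x^{\ast k}=\sum_{i+j=k-1}\lambda_x^i\rho_x^j(x)\qquad (k\geq1).
\end{equation}

\begin{prp}[Dokas \cite{Dokas}]\label{prpDokas}
Every dendriform algebra is a $p$-restricted $PreLie$-algebra.
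\end{prp}
\begin{proof}
The operators $\lambda_x$ and $\rho_x$ commute. Therefore $\sum_{i+j=p-1}\lambda_x^i\rho_x^j=(\lambda_x-\rho_x)^{p-1}$, and (\ref{eqPower}) gives $x^{\ast p}=x^{[p]}$. Moreover $l_x^{\,p}=\lambda_x^p-\rho_x^p=l_{x^{\ast p}}$.
\end{proof}

\subsection{$PostLie$-algebras and tridendriform algebras}
\begin{dfn}
A $PostLie$-algebra is a Lie algebra $(L,[-,-])$ with a bilinear product $\triangleright$ such that
\begin{align*}
x\triangleright[y,z]&=[x\triangleright y,z]+[y,x\triangleright z],\\
\langle x,y\rangle\triangleright z&=x\triangleright(y\triangleright z)-y\triangleright(x\triangleright z),
\end{align*}
where $\langle x,y\rangle=x\triangleright y-y\triangleright x+[x,y]$.
\end{dfn}

The operation $\langle-,-\rangle$ is a second Lie bracket on $L$. The axioms say that $(L,\langle-,-\rangle)$ acts on $(L,[-,-])$ by derivations.

\begin{dfn}
A tridendriform algebra is a vector space with bilinear products $\prec$, $\succ$ and $\cdot$ subject to the following conditions. The relations (\ref{eqDend}) hold with $x\ast y=x\prec y+x\succ y+x\cdot y$, the product $\cdot$ is associative, and
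\[ (x\succ y)\cdot z=x\succ(y\cdot z),\quad (x\prec y)\cdot z=x\cdot(y\succ z),\quad (x\cdot y)\prec z=x\cdot(y\prec z). \]
\end{dfn}

A tridendriform algebra is a $PostLie$-algebra for $[x,y]=x\cdot y-y\cdot x$ and $x\triangleright y=x\succ y-y\prec x$; see for instance \cite{BaiGuoNi}.

\subsection{Enveloping algebras}\label{subsecEnv}
We use the Poincar\'e--Birkhoff--Witt theorem and its restricted version \cite[Ch. V]{Jacobson}.

Let $\g$ be a Lie algebra with a totally ordered basis $(x_i)_{i\in I}$. For a finitely supported family $\alpha=(\alpha_i)_{i\in I}$ of natural numbers, let $x^\alpha$ be the product of the $x_i^{\alpha_i}$ in increasing order. We write $|\alpha|=\sum\alpha_i$, $\alpha!=\prod\alpha_i!$ and $\binom{\alpha}{\beta}=\prod\binom{\alpha_i}{\beta_i}$. We denote by $\delta_i$ the family with $x^{\delta_i}=x_i$. The monomials $x^\alpha$ form a basis of $U(\g)$, and the associated graded algebra of $U(\g)$ is the polynomial algebra on the $x_i$.

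Assume that $\g$ is a restricted Lie algebra, and let $u(\g)$ be the quotient of $U(\g)$ by the ideal generated by the elements $x^p-x^{[p]}$. We call $\alpha$ \emph{restricted} if $\alpha_i<p$ for all $i$. The $x^\alpha$ with $\alpha$ restricted form a basis of $u(\g)$. The algebra $u(\g)$ is a Hopf algebra in which the elements of $\g$ are primitive. We denote its counit by $\varepsilon$ and its coproduct by $\Delta(u)=\sum u'\otimes u''$, so that
\begin{equation}\label{eqCoproduct}
\Delta(x^\alpha)=\sum_{\beta\leq\alpha}\binom{\alpha}{\beta}x^\beta\otimes x^{\alpha-\beta}.
\end{equation}

\section{On split algebras}
All our embeddings take values in associative algebras written as a sum of two subalgebras.

\subsection{The operations of a split algebra}
\begin{dfn}
A split algebra is an associative algebra $E$ with two subalgebras $E_+$ and $E_-$ such that $E=E_+\oplus E_-$ as a vector space. We write $a=a_++a_-$ for the decomposition of an element. A morphism of split algebras is a morphism of algebras which respects the two summands. Split Lie algebras are defined in the same way.
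\end{dfn}

The map $a\mapsto-a_-$ is a Rota--Baxter operator of weight $1$ \cite{Atkinson}. The next statement is thus a case of the passage from Rota--Baxter algebras to dendriform and tridendriform algebras \cite{Aguiar,EbrahimiFard}.

\begin{prp}\label{prpSplit}
Let $E$ be a split algebra.
\begin{enumerate}
\item The operations $a\prec b=-ab_-$ and $a\succ b=a_+b$ make $E$ a dendriform algebra. Its $PreLie$-product is $a\circ b=a_+b+ba_-$.
\item The operations $a\prec b=-ab_-$, $a\succ b=-a_-b$ and $a\cdot b=ab$ make $E$ a tridendriform algebra. Its $PostLie$-operations are $[a,b]=ab-ba$ and $a\triangleright b=-[a_-,b]$.
\end{enumerate}
Morphisms of split algebras preserve all these operations.
\end{prp}
\begin{proof}
In both cases $a\ast b=a_+b_+-a_-b_-$. Hence $(a\ast b)_+=a_+b_+$ and $(a\ast b)_-=-a_-b_-$. With these two formulas, each axiom becomes an instance of the associativity of $E$.
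\end{proof}

\subsection{The algebras $\M_n$}
\begin{lmm}\label{lmmFrame}
Let $A$ be a unital algebra, $W$ a left $A$-module, and $w\in W$ an element such that $a\mapsto aw$ is a bijection $A\to W$. Then $\End_{\K}(W)$ is a split algebra, where the negative part is the image of $A$ and the positive part is $\{T\mid Tw=0\}$.
\end{lmm}
\begin{proof}
Both subspaces are subalgebras. For every $T$ there is exactly one $a\in A$ such that $Tw=aw$.
\end{proof}

\begin{dfn}
We denote by $\E(A)$ the split algebra obtained for $W=A$ and $w=1$. We set $\M_n=\E(\Mat_n(\K))$.
\end{dfn}

The bijection $a\mapsto aw$ identifies the split algebra of Lemma \ref{lmmFrame} with $\E(A)$.

\begin{prp}\label{prpUniversal}
If $A$ is a unital algebra of dimension $n$, then $\E(A)$ embeds in $\M_n$ as a split algebra.
\end{prp}
\begin{proof}
Let $B=\End_{\K}(A)\cong\Mat_n(\K)$, and let $\ell_a\in B$ be the left multiplication by $a\in A$. Choose a basis $a_1=1,a_2,\ldots,a_n$ of $A$, and consider the linear bijection
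\[ \theta:B\longrightarrow A^n,\qquad \theta(f)=\big(f(1),\,f(a_2)-f(1)a_2,\,\ldots,\,f(a_n)-f(1)a_n\big). \]
We have $\theta(\ell_af)=a\,\theta(f)$ and $\theta(\id)=(1,0,\ldots,0)$.

The map $T\mapsto\widetilde T=\theta^{-1}T^{\oplus n}\theta$ is an injective morphism of algebras $\E(A)\to\E(B)$. If $T=\ell_a$, then $\widetilde T$ is the left multiplication by $\ell_a$ in $B$. If $T(1)=0$, then $\widetilde T(\id)=0$. So the two summands are respected.
\end{proof}

\section{The embedding of $PostLie$-algebras}
We first treat split Lie algebras. We then realize any $PostLie$-algebra inside one of them.

\subsection{Split Lie algebras}
\begin{prp}\label{prpHalf}
Let $\h=\h_+\oplus\h_-$ be a split Lie algebra of finite dimension $d\geq1$, and let $r=\dim\h_-$. There exist a unital algebra $A$ of dimension $p^{dr}$ and a morphism of Lie algebras $\sigma:\h\to\E(A)$ such that $\sigma(\h_\pm)\subseteq\E(A)_\pm$ and $\sigma$ is injective on $\h_-$.
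\end{prp}
\begin{proof}
Set $q=p^d$, and let $x_1,\ldots,x_r$ be a basis of $\h_-$. The $d+1$ operators $(\ad x_i)^{p^j}$, $0\leq j\leq d$, lie in the subalgebra $\K[\ad x_i]$ of $\End_{\K}(\h)$, which has dimension at most $d$. So $\ad x_i$ is annihilated by a monic polynomial of the form $\sum_jc_jt^{p^j}$, of degree at most $q$. A $p$-th power of such a polynomial has the same form. We may therefore choose one, say $f_i$, of degree exactly $q$.

Let $z_i=f_i(x_i)\in U(\h_-)$. For $y\in\h$ we have $[z_i,y]=f_i(\ad x_i)(y)=0$ in $U(\h)$. Hence $z_i$ is central in $U(\h)$.

Let $J=\sum_iz_iU(\h_-)$, a two-sided ideal of $U(\h_-)$, and let $A=U(\h_-)/J$. The product $x^\alpha z^\beta$ has leading term $x^{\alpha+q\beta}$. It follows that the products $x^\alpha z^\beta$ with $\alpha_i<q$ for all $i$ form a basis of $U(\h_-)$, and that $J$ is spanned by those with $\beta\neq0$. Thus the $x^\alpha$ with $\alpha_i<q$ form a basis of $A$. In particular $\dim A=q^r$, and $\h_-\to A$ is injective.

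Now consider the $\h$-module $W=U(\h)/U(\h)\h_+$. By the Poincar\'e--Birkhoff--Witt theorem, the natural map $U(\h_-)\to W$ is bijective. It sends $J$ onto $\sum_iz_iW$, which is an $\h$-submodule because the $z_i$ are central in $U(\h)$. We get a representation $\sigma$ of $\h$ on $A$. In this representation $\h_-$ acts by left multiplications and $\h_+$ annihilates $1$. Finally, for $x\in\h_-$, the element $\sigma(x)(1)$ is the image of $x$ in $A$.
\end{proof}

\begin{thm}\label{thmSplit}
Let $\h$ be a finite-dimensional split Lie algebra. There exist a finite-dimensional split algebra $E$ and an injective morphism of Lie algebras $\h\to E$ which sends $\h_\pm$ into $E_\pm$.
\end{thm}
\begin{proof}
Proposition \ref{prpHalf} gives a morphism which respects the summands and is injective on $\h_-$. Exchanging the signs gives another one, injective on $\h_+$. The product of the two is injective on each summand, hence on $\h$.
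\end{proof}

\subsection{The split Lie algebra of a $PostLie$-algebra}
\begin{cnt}\label{cntDouble}
Let $L$ be a $PostLie$-algebra. We let $\h=L\times L$ be the semidirect product of its two Lie algebras:
\[ [(a,x),(b,y)]=\big([a,b]+x\triangleright b-y\triangleright a,\ \langle x,y\rangle\big). \]
The subspaces $\h_+=\{(x,x)\mid x\in L\}$ and $\h_-=\{(0,x)\mid x\in L\}$ are complementary. They are subalgebras, since $[(x,x),(y,y)]=(\langle x,y\rangle,\langle x,y\rangle)$ and $[(0,x),(0,y)]=(0,\langle x,y\rangle)$.
\end{cnt}

\begin{thm}\label{thmPost}
Let $L$ be a $PostLie$-algebra of finite dimension $m$, and let $n=p^{2m^2}$. Then $L$ embeds in the tridendriform algebra $\E(A)$ for some unital algebra $A$ of dimension $n$. In particular $L$ embeds in the tridendriform algebra $\M_n$.
\end{thm}
\begin{proof}
We may assume $m\geq1$. Apply Proposition \ref{prpHalf} to the split Lie algebra of Construction \ref{cntDouble}, for which $d=2m$ and $r=m$. Set $j(a)=\sigma(a,0)$ for $a\in L$. Then $[j(a),j(b)]=j([a,b])$.

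Since $(a,0)=(a,a)+(0,-a)$, we have $j(a)_-=-\sigma(0,a)$. This shows that $j$ is injective. By Proposition \ref{prpSplit}, it also gives
\[ j(a)\triangleright j(b)=[\sigma(0,a),\sigma(b,0)]=\sigma(a\triangleright b,0)=j(a\triangleright b). \]
The last assertion follows from Proposition \ref{prpUniversal}.
\end{proof}

\begin{rmk}
Before we divide by $J$, the construction uses the action of $\h$ on $U(\h_-)$. For $PostLie$-algebras this action is familiar from \cite{OudomGuin} and \cite{ELM}. The characteristic is needed only to find a subspace of finite codimension which is both a two-sided ideal of $U(\h_-)$ and an $\h$-submodule.
\end{rmk}

\section{The embedding of $p$-restricted $PreLie$-algebras}
In subsections \ref{subsecAffine} to \ref{subsecBasis}, $L$ is a $p$-restricted $PreLie$-algebra of any dimension, and $\g$ is its underlying Lie algebra. We look for an invertible operator $\Phi$ on a $\g$-module such that
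\[ [x,[y,\Phi]]=[x\circ y,\Phi]. \]
We also want $\Phi^{-1}$ to send an invariant vector to a vector $w$ as in Lemma \ref{lmmFrame}. The idea of producing $w$ from a linear system is borrowed from the linear representation of rational series \cite{Schutzenberger}.

\subsection{The affine representation}\label{subsecAffine}
Let $V=L\oplus\K o$, where $o$ is a new vector. For $x\in L$ define $\tau(x)\in\End_{\K}(V)$ by
\[ \tau(x)(y)=x\circ y\quad(y\in L),\qquad \tau(x)(o)=x. \]

\begin{lmm}
The map $x\mapsto x^{[p]}$ makes $\g$ a restricted Lie algebra, and $\tau$ is a restricted representation of $\g$.
\end{lmm}
\begin{proof}
The map $\tau$ is injective, and it is a morphism of Lie algebras by the $PreLie$-relation. We have $\tau(x)^p(o)=l_x^{\,p-1}(x)=x^{[p]}$, and $\tau(x)^p$ restricts to $l_x^{\,p}=l_{x^{[p]}}$ on $L$. Therefore $\tau(x)^p=\tau(x^{[p]})$. So $\tau(\g)$ is a Lie subalgebra of $\End_{\K}(V)$ closed under $p$-th powers.
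\end{proof}

\begin{ntt}
We set $H=u(\g)$, and we write $u\cdot a$ for the action of $u\in H$ on $a\in V$. We fix a totally ordered basis $(x_i)_{i\in I}$ of $L$ and use the notations of subsection \ref{subsecEnv}. Note that $x^\beta\cdot o\in L$ for $\beta\neq0$.

Let $N$ be the vector space with a basis of symbols $t^\alpha$, indexed by the restricted $\alpha$. Let $N_k$ be the span of the $t^\alpha$ with $|\alpha|\leq k$, and let $N_{-1}=0$. We define a bilinear map $\mu:V\times N\to N$ by $\mu(o,-)=0$ and
\[ \mu(x_i,t^\beta)=\begin{cases} t^{\beta+\delta_i} & \text{if $\beta+\delta_i$ is restricted and $\beta_j=0$ for all $j<i$,}\\ 0&\text{otherwise.}\end{cases} \]
Thus $\mu(V,N_k)\subseteq N_{k+1}$.
\end{ntt}

\subsection{The operator $\Phi$}
\begin{dfn}
Let $W=\Hom_{\K}(H,N)$. For $x\in L$ and $a\in V$ we define operators $\sigma(x)$ and $X_a$ on $W$ by
\[ (\sigma(x)f)(u)=f(ux),\qquad (X_af)(u)=\sum\mu\big(u'\cdot a,\,f(u'')\big). \]
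We set $\Phi=\id-X_o$.
\end{dfn}

\begin{lmm}\label{lmmComm}
For $x,y\in L$ we have
\[ [\sigma(x),\Phi]=-X_x,\qquad [\sigma(x),X_y]=X_{x\circ y}. \]
\end{lmm}
\begin{proof}
Since $\Delta(ux)=\sum u'x\otimes u''+\sum u'\otimes u''x$, we have for all $a\in V$
\[ (\sigma(x)X_af)(u)=\sum\mu\big(u'\cdot(x\cdot a),f(u'')\big)+\sum\mu\big(u'\cdot a,f(u''x)\big). \]
This means that $[\sigma(x),X_a]=X_{x\cdot a}$. We conclude with $x\cdot o=x$ and $x\cdot y=x\circ y$.
\end{proof}

\begin{lmm}\label{lmmInv}
The operator $\Phi$ is bijective.
\end{lmm}
\begin{proof}
By (\ref{eqCoproduct}) and $\mu(o,-)=0$, the equation $\Phi f=g$ is equivalent to the system
\begin{equation}\label{eqSystem}
f(x^\alpha)=g(x^\alpha)+\sum_{0\neq\beta\leq\alpha}\binom{\alpha}{\beta}\mu\big(x^\beta\cdot o,\,f(x^{\alpha-\beta})\big),
\end{equation}
where $\alpha$ runs over the restricted families. The right hand side only involves values of $f$ on monomials of degree less than $|\alpha|$. By induction on $|\alpha|$, the system has exactly one solution.
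\end{proof}

\subsection{A basis of $N$}\label{subsecBasis}
\begin{dfn}
Let $v\in W$ be given by $v(u)=\varepsilon(u)t^0$. We set $w=\Phi^{-1}(v)$.
\end{dfn}

Observe that $\sigma(x)v=0$ for every $x\in L$, because $\varepsilon(ux)=0$.

\begin{prp}\label{prpBasis}
For every restricted $\alpha$ we have
\[ w(x^\alpha)\equiv\alpha!\,t^\alpha \pmod{N_{|\alpha|-1}}. \]
Consequently the linear map $w:H\to N$ is bijective.
\end{prp}
\begin{proof}
We argue by induction on $|\alpha|$, using (\ref{eqSystem}) with $f=w$ and $g=v$. For $\alpha=0$ we get $w(1)=t^0$.

Let $\alpha\neq0$, so that $v(x^\alpha)=0$. If $|\beta|\geq2$, then $w(x^{\alpha-\beta})\in N_{|\alpha|-2}$, and the corresponding term lies in $N_{|\alpha|-1}$. If $\beta=\delta_i$, the corresponding term is congruent modulo $N_{|\alpha|-1}$ to
\[ \alpha_i\,(\alpha-\delta_i)!\;\mu(x_i,t^{\alpha-\delta_i})=\alpha!\;\mu(x_i,t^{\alpha-\delta_i}). \]
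By definition of $\mu$, this is $\alpha!\,t^\alpha$ when $i$ is the least index with $\alpha_i\neq0$, and it is zero for the other indices. This proves the congruence.

The number $\alpha!$ is the order of the group of permutations of the factors of $x^\alpha$ which only exchange equal factors. It is prime to $p$ because $\alpha$ is restricted. So $w$ sends the basis $(x^\alpha)$ of $H$ to a family which is triangular with respect to $(t^\alpha)$, with invertible diagonal coefficients.
\end{proof}

\begin{crl}\label{crlSplit}
The algebra $E=\End_{\K}(W)$ is split by
\[ E_+=\{T\mid Tw=0\},\qquad E_-=\{f\mapsto fa\mid a\in\End_{\K}(H)\}, \]
where $fa$ denotes the composite $H\to H\to N$. If $\dim L=m$ is finite, this split algebra is isomorphic to $\M_{p^m}$.
\end{crl}
\begin{proof}
Precomposition makes $W$ a left module over $A=\End_{\K}(H)^{op}$. The map $A\to W$, $a\mapsto wa$, is bijective by Proposition \ref{prpBasis}, so Lemma \ref{lmmFrame} applies. If $\dim L=m$, then $\dim H=p^m$ and $A\cong\Mat_{p^m}(\K)$.
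\end{proof}

\subsection{The embedding and its consequences}
\begin{thm}\label{thmPre}
A $PreLie$-algebra $L$ embeds in a dendriform algebra if and only if it is $p$-restricted. If $L$ is $p$-restricted of finite dimension $m$, then it embeds in the dendriform algebra $\M_{p^m}$, of dimension $p^{4m}$.
\end{thm}
\begin{proof}
The condition is necessary by Proposition \ref{prpDokas}. Assume that $L$ is $p$-restricted, and let $E$ be the split algebra of Corollary \ref{crlSplit}. We define a linear map $j:L\to E$ by
\[ j(x)=\Phi^{-1}\sigma(x)\Phi-\sigma(x). \]
By Lemma \ref{lmmComm} we also have $j(x)=-\Phi^{-1}X_x$.

The operator $\sigma(x)$ is the precomposition with $u\mapsto ux$, so it belongs to $E_-$. The operator $\Phi^{-1}\sigma(x)\Phi$ belongs to $E_+$, because $\sigma(x)\Phi w=\sigma(x)v=0$. Hence
\[ j(x)_+=\Phi^{-1}\sigma(x)\Phi,\qquad j(x)_-=-\sigma(x). \]
If $x\neq0$, then $(\sigma(x)w)(1)=w(x)\neq0$. Therefore $j$ is injective.

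Finally, Proposition \ref{prpSplit} and Lemma \ref{lmmComm} give
\begin{align*}
j(x)\circ j(y)&=j(x)_+\,j(y)+j(y)\,j(x)_-\\
&=-\Phi^{-1}\sigma(x)X_y+\Phi^{-1}X_y\,\sigma(x)\\
&=-\Phi^{-1}X_{x\circ y}=j(x\circ y).
\end{align*}
The last assertion follows from Corollary \ref{crlSplit}.
\end{proof}

\begin{crl}
Let $L$ be any $PreLie$-algebra. The kernel of the canonical map from $L$ to its universal enveloping dendriform algebra is the ideal $R$ generated by the elements $l_x^{\,p}(y)-x^{[p]}\circ y$, for $x,y\in L$.
\end{crl}
\begin{proof}
The kernel contains $R$ by Proposition \ref{prpDokas}. The quotient $L/R$ is $p$-restricted, so it embeds in a dendriform algebra. Hence the kernel is contained in $R$.
\end{proof}

For the next statement we use two results of Cesaro \cite{Cesaro}, translated to our convention for the product. First, the algebras over the monad $\Gamma(PreLie,-)$ of divided symmetries are $p$-restricted $PreLie$-algebras \cite[Sections 1.3 and 4]{Cesaro}. Second, the $PreLie$-product of a dendriform algebra extends to a $\Gamma PreLie$-algebra structure \cite[Section 6]{Cesaro}. Together with Theorem \ref{thmPre}, they give:

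\begin{crl}
A $PreLie$-algebra is a $PreLie$-subalgebra of a $\Gamma PreLie$-algebra if and only if it is $p$-restricted. If it is moreover finite-dimensional, the $\Gamma PreLie$-algebra can be chosen finite-dimensional.\hfill$\square$
\end{crl}

\section{Examples}
We end with examples which show the limits of our statements.

\subsection{Algebras with no associative envelope}
\begin{xmp}
Let $L=\K y\oplus\K z$, with $y\circ z=z$ as the only non-zero product of basis vectors. This is a $PreLie$-algebra. We have $y^{[p]}=0$ and $l_y^{\,p}(z)=z$, so $L$ embeds in no dendriform algebra. Regarded as a $PostLie$-algebra with zero bracket, it embeds in a finite-dimensional tridendriform algebra by Theorem \ref{thmPost}.
\end{xmp}

\begin{xmp}
Theorem \ref{thmSplit} does not extend from splittings to arbitrary Rota--Baxter operators of weight $1$. Let $p$ be odd, and let $\h=\K h\oplus\K z$ with $[h,z]=z$. The operator given by $R(h)=-h/2$ and $R(z)=0$ satisfies
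\[ [R(a),R(b)]=R\big([R(a),b]+[a,R(b)]+[a,b]\big). \]
Suppose that $\h$ lies in an associative algebra to which $R$ extends, with $R(a)R(b)=R(R(a)b+aR(b)+ab)$. Taking $a=b=h$ gives $h^2/4=R(0)=0$. Then $(\ad h)^3=0$, which contradicts $[h,z]=z$.
\end{xmp}

\subsection{The dimension must grow with $p$}
Let $p$ be odd, and let $L=\K y\oplus\K z$ with
\[ y\circ y=y,\qquad y\circ z=\tfrac12z,\qquad z\circ y=z\circ z=0. \]
We have $l_z=0$, and the commutator of $y$ and $z$ is a multiple of $z$, so $L$ is a $PreLie$-algebra. For $x=ay+bz$ we have $l_x=al_y$ and $x^{[p]}\in a^py+\K z$. Since $l_y^{\,p}=l_y$, the algebra $L$ is $p$-restricted. By Theorem \ref{thmPre} it embeds in a dendriform algebra of dimension $p^8$.

\begin{prp}
A dendriform algebra which contains $L$ as a $PreLie$-subalgebra has dimension at least $(p-1)/4$.
\end{prp}

The two series used in the proof are solutions of the linear dendriform equations of \cite{EbrahimiFardManchon}.

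\begin{proof}
Let $D$ be such an algebra, of finite dimension $d$. We adjoin a unit $1$ to $(D,\ast)$, and we set $\lambda_1=\rho_1=\id_D$. Polynomials in $y$ are evaluated with the product $\ast$. We write $\lambda=\lambda_y$ and $\rho=\rho_y$.

We have $(\lambda-\rho)(y)=y$, and $\lambda$ commutes with $\rho$. So (\ref{eqPower}) gives
\[ y^{\ast k}=\big((\rho+1)^k-\rho^k\big)(y)=\big(\lambda^k-(\lambda-1)^k\big)(y)\qquad(k\geq1). \]
By linearity, every polynomial $\varphi$ with $\varphi(0)=0$ satisfies
\begin{equation}\label{eqDifference}
\varphi(y)=\big(\varphi(\rho+1)-\varphi(\rho)\big)(y)=\big(\varphi(\lambda)-\varphi(\lambda-1)\big)(y).
\end{equation}
For $0\leq k<p$ set $P_k=\binom{y}{k}$ and $Q_k=\binom{-y}{k}$. Then $P_1=y$ and $Q_1=-y$. By (\ref{eqDifference}) and Pascal's rule, for $2\leq k<p$,
\[ P_k=y\prec P_{k-1},\qquad Q_k=-\,Q_{k-1}\succ y. \]

Let $\Psi(u)=y\prec u$ and $\Theta(u)=u\succ y$, two linear operators on $D$. Consider the power series
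\[ P(t)=1+t(1-t\Psi)^{-1}(y),\qquad Q(t)=1-t(1+t\Theta)^{-1}(y). \]
For $k<p$, their coefficients of $t^k$ are $P_k$ and $Q_k$. Let $q_1=\det(1-t\Psi)$ and $q_2=\det(1+t\Theta)$. By Cramer's rule, $q_1P$ and $q_2Q$ are polynomials in $t$ of degree at most $d$.

For $k<p$, Vandermonde's identity gives
\[ \sum_{i+j=k}\lambda_{P_i}\rho_{Q_j}(z)=\sum_{i+j=k}\binom{\lambda}{i}\binom{-\rho}{j}(z)=\binom{\lambda-\rho}{k}(z)=\binom{1/2}{k}z. \]
Set $s=\sum_{k<p}\binom{1/2}{k}t^k$ and $q=q_1q_2$. Then
\[ \lambda_{q_1P}\,\rho_{q_2Q}(z)\equiv q\,s\,z\pmod{t^p}, \]
and the left hand side is a polynomial of degree at most $2d$. Apply a linear form on $D$ which sends $z$ to $1$. We get $r\in\K[t]$ with $r\equiv qs\pmod{t^p}$, where $r$ and $q$ have degree at most $2d$ and $q(0)=1$.

Since $s^2\equiv1+t\pmod{t^p}$, we obtain $r^2\equiv(1+t)q^2\pmod{t^p}$. If $4d+1<p$, this congruence is an equality of polynomials. That is impossible, because the right hand side has odd degree. Hence $4d+1\geq p$.
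\end{proof}

\end{document}
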